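\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\be}{\mathbf{e}}

\title{Strongly Explicit Algebraic Geometry Codes\\over Fields of Non-square Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

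\begin{document}
\maketitle

\begin{abstract}
\small\noindent
\textbf{Abstract:}
For every finite field whose order is neither prime nor a square, we construct linear codes that approach the bound of Bassa--Beelen--Garcia--Stichtenoth and whose generator matrices are strongly explicit: a single entry is found deterministically with $\rmO((\log n)^3)$ field operations, where $n$ is the length. This holds for all rates above a threshold that tends to zero with the size of the field, and it yields strongly explicit codes beyond the Gilbert--Varshamov bound for all such fields with at least $128$ elements. At every rate, we obtain codes on the same bound with a systematic encoder of quasi-linear complexity. Both results rest on a formula, in terms of the Cartier operator, for almost complete bases of spaces of differentials on Artin--Schreier towers.
\\[.3\baselineskip]
\textsf{\textbf{algebraic geometry codes $\cdot$ towers of function fields $\cdot$ Cartier operator}}
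\\[.2\baselineskip]
\textsf{\textbf{MSC Primary: 94B27 $\cdot$ MSC Secondary: 11G20, 14G50}}
\end{abstract}

\noindent
Alphabets of non-square order have trailed behind at every stage in the history of algebraic geometry codes. Tsfasman, Vl\u{a}du\c{t}, and Zink~\cite{TVZ} passed the Gilbert--Varshamov bound over fields of square order in~1982, and Garcia and Stichtenoth~\cite{GS} later supplied simple equations for suitable curves. Apart from Zink's work on cubic fields~\cite{Zink}, odd powers of primes waited three decades for a counterpart. For
\begin{gather*}
  q = p^{2j+1},\ j \ge 1, \qquad
  \gamma_q = \frac12 \Big( \frac{1}{p^j-1} + \frac{1}{p^{j+1}-1} \Big),
\end{gather*}
the towers of Bassa, Beelen, Garcia, and Stichtenoth~\cite{BBGS1} yield arbitrarily long linear codes over~$\FF_q$ whose rate~$R$ and relative distance~$\delta$ satisfy
\begin{gather}\label{eq:line}\tag{$*$}
  R + \delta \ge 1 - \gamma_q - o(1).
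\end{gather}

Equations for a curve do not yet describe a code. One also needs a basis of a Riemann--Roch space, and general algorithms find one in time polynomial in the length~$n$. By contrast, each entry of the Vandermonde matrix of a Reed--Solomon code is available in time polynomial in~$\log n$. A family of codes with such generator matrices is called strongly explicit. This is the notion that is needed when a code is too long to be written down and only a few of its symbols are inspected. Whether~\eqref{eq:line} can be reached by strongly explicit codes has, to our knowledge, been open. Our main theorem shows that it can.

\begin{maintheorem}\label{thm:A}
Fix $q = p^{2j+1}$ with $j \ge 1$, a rate $R$ with $(1 + 2/p)\,\gamma_q < R < 1 - \gamma_q$, and $\epsilon > 0$. There is an integer~$n_0$, and for every $m \ge 1$ a linear code over~$\FF_q$ of length $n = n_0 p^m$, rate at least~$R$, and relative distance at least $1 - R - \gamma_q - \epsilon$, such that Algorithm~\ref{alg:entry} computes any given entry of a generator matrix with $\rmO((\log n)^3)$ operations in~$\FF_q$.
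\end{maintheorem}

For $q \ge 128$ these codes pass the Gilbert--Varshamov bound, see Remark~\ref{rm:gv}. We have not been able to remove the lower bound on~$R$ from Theorem~\ref{thm:A}, and Section~\ref{ssec:limits} explains its origin. It is not needed if one asks for whole codewords.

\begin{maintheorem}\label{thm:B}
Fix $q = p^{2j+1}$ with $j \ge 1$, a rate $0 < R < 1 - \gamma_q$, and $\epsilon > 0$. There are linear codes over~$\FF_q$ of rate at least~$R$ and relative distance at least $1 - R - \gamma_q - \epsilon$, whose lengths~$n$ form a geometric progression of ratio~$p$, and which have a systematic encoder that uses $\rmO(n (\log n)^4)$ operations in~$\FF_q$.
\end{maintheorem}

Both algorithms are deterministic. They use a finite amount of data that depends on~$q$, $R$, and~$\epsilon$, as do the implied constants, and they require no precomputation that depends on~$n$.

Earlier algorithmic work on asymptotically good curves has concentrated on fields of square order. Shum, Aleshnikov, Kumar, Stichtenoth, and Deolalikar~\cite{Shum} computed generator matrices on the Garcia--Stichtenoth tower in nearly cubic time. Narayanan and Weidner~\cite{NW} obtained subquadratic encoders on the same tower by multiplying functions from lower levels, at the price of a weaker bound on $R + \delta$. Couveignes and Gasnier~\cite{CG} used unramified abelian covers to encode certain codes beyond the Gilbert--Varshamov bound in quasi-linear time. Fast Fourier transforms on curves were developed in~\cite{LLMWX}, and quasi-linear encoders on Garcia--Stichtenoth towers appeared very recently in~\cite{Fast}.

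The idea behind Theorem~\ref{thm:A} is short. The monomials in the generators of a tower are easy to evaluate and linearly independent, but they have about $n \log n$ poles, which is too many. An iterate of the Cartier operator divides pole orders by a power~$Q$ of~$p$, and evaluating it amounts to reading off one coefficient of a power series of length~$Q$. We can therefore afford $Q \approx \log n$. The Cartier operator has a large kernel, but on a tower of Artin--Schreier extensions it is triangular with respect to monomials, so that linear independence survives. This is the content of Theorem~\ref{thm:basis}.

In Section~\ref{sec:main} we derive Algorithm~\ref{alg:entry} for a general class of Artin--Schreier towers. The towers in~\cite{BBGS1} are not of this kind, since their steps are not Galois. In Section~\ref{sec:decomposition} we start from the variant with Galois steps in~\cite{BBGS2}, determine the degrees of its steps, and decompose them into Artin--Schreier extensions with generators of bounded height. Section~\ref{sec:encoding} contains the proof of Theorem~\ref{thm:B}, and Section~\ref{sec:comparison} a comparison with other approaches.

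\section{Preliminaries}

We refer to Stichtenoth's book~\cite{Sti} for function fields and codes, and to~\cite{Serre} for the Cartier operator. Until the end of Section~\ref{sec:main}, $q$ is any power of a prime~$p$. All function fields have full constant field~$\FF_q$.

\subsection{Divisors and differentials}

Let $F$ be a function field of genus~$g$. Given a divisor $A = \sum_P A_P P$, we set
\begin{gather*}
  \Omega(A) = \{ \omega \,:\, (\omega) + A \ge 0 \} \cup \{0\},
\end{gather*}
so that positive coefficients of~$A$ allow poles. If $\deg A > 0$, then $\dim \Omega(A) = \deg A + g - 1$. By Serre duality, every linear form on~$\Omega(A)$ can be written as
\begin{gather*}
  \omega \longmapsto \langle \alpha, \omega \rangle = \sum_P \Res_P(\alpha_P\, \omega)
\end{gather*}
for an adele~$\alpha$. This form vanishes if and only if $\alpha = f + \beta$ with $f \in F$ and $v_P(\beta_P) \ge A_P$ for all~$P$.

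If $F'/F$ is finite and separable, we view differentials of~$F$ as differentials of~$F'$ and write $\pi^* A$ for the pullback of~$A$. Since the different is effective, we have $\Omega(A) \subseteq \Omega(\pi^* A)$. We also recall that $F$ has divisors of every degree, and that every divisor class has a representative whose support avoids a given finite set of places.

\subsection{The Cartier operator}

The Cartier operator~$\cC$ acts on the differentials of~$F$. In terms of a uniformizer~$t$ at any place, it is given by
\begin{gather}\label{eq:cartier-local}
  \cC\Big( \sum_\nu b_\nu t^\nu\, dt \Big) = \sum_\nu b_{p\nu + p-1}^{1/p}\, t^\nu\, dt .
\end{gather}
It is compatible with separable extensions and fixes all logarithmic differentials $dx/x$. For $Q = p^\mu$ we write $\cC_Q$ for its $\mu$-th iterate. We have
\begin{gather}\label{eq:cartier-rules}
  \cC_Q( f^Q \omega ) = f\, \cC_Q(\omega)
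  \quad\text{and}\quad
  \cC_Q\big( \Omega(A) \big) \subseteq \Omega\big( \lceil A/Q \rceil \big),
\end{gather}
where divisors are rounded coefficient by coefficient. If $Q$ is a power of~$q$, then $\cC_Q$ is $\FF_q$-linear.

The next lemma is a variant of an observation of Tango~\cite{Tango}.

\begin{lemma}\label{la:tango}
Let $A$ be a divisor, and let $A_*$ be the sum of those places~$P$ for which $p \nmid A_P$. If $\deg A > 2g - 2 + \deg A_*$, then $\cC$ maps $\Omega(A)$ onto $\Omega(\lceil A/p \rceil)$.
\end{lemma}
\begin{proof}
The image is an $\FF_q$-subspace. Let $\alpha$ be an adele that annihilates it. By~\eqref{eq:cartier-local} and~\eqref{eq:cartier-rules} we have $\langle \alpha^p, \omega \rangle = \langle \alpha, \cC\omega \rangle^p = 0$ for all $\omega \in \Omega(A)$. Hence $\alpha^p = f + \beta$ with $f \in F$ and $v_P(\beta_P) \ge A_P$. Differentiating, we find $df = -d\beta_P$ at every place. The right hand side has valuation at least $A_P - 1$, and at least $A_P$ if $p \mid A_P$. A nonzero differential has degree $2g-2$, so our assumption forces $df = 0$. Thus $f = h^p$ for some $h \in F$, and $(\alpha - h)^p = \beta$ shows that $v_P(\alpha_P - h) \ge \lceil A_P/p \rceil$. We conclude that $\alpha$ annihilates all of $\Omega(\lceil A/p \rceil)$.
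\end{proof}

\begin{proposition}\label{prop:lift}
Let $G$ be a divisor with
\begin{gather}\label{eq:G}
  \deg G > 0 \quad\text{and}\quad p \deg G > 2g - 2,
\end{gather}
and let $Z$ be an effective divisor. Then $\cC_{Q_0}\big( \Omega(Q_0 G - Z) \big) = \Omega(G)$ for some power $Q_0$ of~$q$.
\end{proposition}
\begin{proof}
Let $Z_0$ be the sum of the places in the support of~$Z$, and choose $\mu \ge 0$ with $Z \le p^\mu Z_0$. Next choose $\nu \ge 1$ such that $Q_0 = p^{\mu+\nu}$ is a power of~$q$ and $A = p^\nu G - Z_0$ has degree greater than $2g + \deg Z_0$. In the sequence
\begin{gather*}
  p^\mu A,\ p^{\mu-1} A,\ \ldots,\ A,\ p^{\nu-1} G,\ \ldots,\ pG,\ G
\end{gather*}
each term arises from the previous one by dividing by~$p$ and rounding up. Lemma~\ref{la:tango} applies to all terms but the last one: we have $A_* = Z_0$, and the remaining ones are divisible by~$p$ and of degree greater than $2g-2$. Hence $\cC_{Q_0}$ maps $\Omega(p^\mu A)$ onto~$\Omega(G)$. Since $p^\mu A \le Q_0 G - Z \le Q_0 G$, the proposition follows.
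\end{proof}

\subsection{Artin--Schreier towers}

\begin{definition}\label{def:tower}
An admissible tower consists of function fields $F_0 \subset F_1 \subset \cdots$, elements $y_i \in F_i$ and $t \in F_0$, a nonempty set~$\cP$ of rational places of~$F_0$, and a sum~$S$ of distinct places of~$F_0$ outside of~$\cP$, subject to the following conditions.
\begin{enumerate}
\item[(1)] The extension $F_i = F_{i-1}(y_i)$ of $F_{i-1}$ has degree~$p$, and $y_i^p - y_i \in F_{i-1}$.
\item[(2)] Every $P \in \cP$ splits completely in every~$F_i$, and $t$ is a uniformizer at~$P$.
\item[(3)] All poles of~$y_i$ lie above~$S$, and its pole divisor in~$F_i$ has degree at most $H p^i$ for a constant $H \ge 1$.
\item[(4)] Given the label of a place of~$F_m$ above~$\cP$ and a precision~$Q$, the expansions of $y_1, \ldots, y_m$ in $\FF_q[[t]]/(t^Q)$ at that place can be computed with $\rmO(mQ^2)$ operations in~$\FF_q$.
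\end{enumerate}
\end{definition}

We explain the labels in~(4). Write $\cP_i$ for the set of places of~$F_i$ above~$\cP$. They are rational, and $t$ is a uniformizer at each of them. At the $p$ places above a given element of $\cP_{i-1}$, the expansions of~$y_i$ differ by the elements of~$\FF_p$. In particular the values of~$y_i$ are distinct, and we number these places by $0, \ldots, p-1$ according to a fixed ordering of~$\FF_q$. This identifies $\cP_m$ with $\cP \times \{0, \ldots, p-1\}^m$.

We write $g_i$ for the genus of~$F_i$ and $n_i = \#\cP_i = n_0 p^i$. We say that the tower has \emph{genus ratio at most~$\gamma$} if $g_i - 1 \le \gamma n_i$ for all~$i$. Discarding finitely many fields at the bottom preserves both admissibility and this bound.

The only consequence of the Artin--Schreier equation that we need for differentials is the following one.

\begin{lemma}\label{la:triangular}
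Let $Q$ be a power of~$p$, let $0 \le c < p$, and let $\omega$ be a differential of~$F_{i-1}$. Then there are differentials $\eta_0, \ldots, \eta_{c-1}$ of~$F_{i-1}$ with
\begin{gather*}
  \cC_Q( y_i^c\, \omega ) = y_i^c\, \cC_Q(\omega) + \sum_{b < c} y_i^b\, \eta_b .
\end{gather*}
If $\omega$ is regular on~$\cP_{i-1}$, then so are the~$\eta_b$.
\end{lemma}
\begin{proof}
The element $w = y_i - y_i^Q$ is a sum of $p$-power powers of $y_i - y_i^p$. It therefore lies in~$F_{i-1}$ and is regular on~$\cP_{i-1}$. We expand $y_i^c = (y_i^Q + w)^c$ and apply~\eqref{eq:cartier-rules}, which gives the formula with $\eta_b = \binom{c}{b}\, \cC_Q( w^{c-b} \omega )$.
\end{proof}

\section{Main algorithm}\label{sec:main}

In this section we combine Proposition~\ref{prop:lift}, which we apply once on the bottom field of a tower, with Lemma~\ref{la:triangular}, which we apply at every step. The outcome is the family of differentials in Theorem~\ref{thm:basis}. Algorithm~\ref{alg:entry} evaluates them.

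Fix an admissible tower and a divisor~$G$ of~$F_0$ that satisfies~\eqref{eq:G} with $g = g_0$ and whose support avoids~$\cP$. Set
\begin{gather*}
  \kappa = \dim \Omega(G) = \deg G + g_0 - 1
  \quad\text{and}\quad
  \theta = \frac{dt}{t-1}.
\end{gather*}
The differential~$\theta$ is nonzero and logarithmic. We write $(\theta)_0$ and $(\theta)_\infty$ for its divisors of zeros and poles. We apply Proposition~\ref{prop:lift} with $Z = S + (\theta)_0$, lift a basis of~$\Omega(G)$, and divide the lifts by~$\theta$. This yields a power~$Q_0$ of~$q$ and functions $f_1, \ldots, f_\kappa \in F_0$ such that
\begin{gather}\label{eq:f}
  (f_\lambda) \ge -Q_0 G + S + (\theta)_\infty,
  \quad\text{and the }\cC_{Q_0}(f_\lambda \theta)\text{ form a basis of }\Omega(G).
\end{gather}
None of these data depends on the level~$m$.

Given $m \ge 1$, let $Q_1$ be the least power of~$q$ with $Q_1 \ge (p-1) H m$, and put $Q = Q_0 Q_1$. Then $Q = \rmO(m)$. For $0 \le i \le m$, $1 \le \lambda \le \kappa$, and $\be \in \{0, \ldots, p-1\}^i$, we define
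\begin{gather}\label{eq:omega}
  \omega_{\lambda, \be} = f_\lambda^{Q_1}\, y_1^{e_1} \cdots y_i^{e_i}\, \theta .
\end{gather}
We write $\cU_i$ for the $\FF_q$-span of these $\kappa p^i$ differentials of~$F_i$. All of them are regular on~$\cP_i$.

\begin{theorem}\label{thm:basis}
For every $0 \le i \le m$, the $\kappa p^i$ differentials $\cC_Q(\omega_{\lambda,\be})$ are linearly independent over~$\FF_q$. Moreover, there is an effective divisor~$E$ of~$F_m$, supported above~$S$ and of degree at most~$p^m$, with
\begin{gather*}
  \cC_Q( \cU_m ) \subseteq \Omega( \pi^* G + E ).
\end{gather*}
\end{theorem}
\begin{proof}
We prove independence by induction on~$i$. Since $\theta$ is logarithmic, we have
\begin{gather}\label{eq:base}
  \cC_Q\big( f_\lambda^{Q_1} \theta \big)
  = \cC_{Q_0}\big( f_\lambda\, \cC_{Q_1}(\theta) \big)
  = \cC_{Q_0}( f_\lambda \theta ),
\end{gather}
and~\eqref{eq:f} settles the case $i = 0$. For $i > 0$, consider a nontrivial linear combination of the $\omega_{\lambda,\be}$, and let $c$ be the largest value of~$e_i$ that occurs in it. We write it as $\sum_{b \le c} y_i^b \omega_b$ with $\omega_b \in \cU_{i-1}$. By Lemma~\ref{la:triangular}, its image under~$\cC_Q$ is a polynomial in~$y_i$ of degree at most~$c$, whose coefficients are differentials of~$F_{i-1}$, and whose $c$-th coefficient is $\cC_Q(\omega_c)$. That coefficient is nonzero by induction. As $1, y_i, \ldots, y_i^{p-1}$ are linearly independent over~$F_{i-1}$, the image does not vanish.

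We turn to the poles. Let $D$ be $p-1$ times the sum of the pole divisors of $y_1, \ldots, y_m$ in~$F_m$. It is supported above~$S$, and
\begin{gather*}
  \deg D \le (p-1) H m\, p^m \le Q_1 p^m .
\end{gather*}
From~\eqref{eq:f} we obtain $f_\lambda^{Q_1} \theta \in \Omega(QG - Q_1 S)$, and hence
\begin{gather*}
  \cU_m \subseteq \Omega\big( Q\, \pi^* G + D - Q_1\, \pi^* S \big).
\end{gather*}
The coefficients of $\pi^* S$ are at least~$1$ on the support of~$D$. By~\eqref{eq:cartier-rules}, the asserted inclusion therefore holds if we set $E_P = \lceil (D_P - Q_1)/Q \rceil$ when $D_P > Q_1$, and $E_P = 0$ otherwise. In the former case, we have
\begin{gather*}
  E_P \le \frac{D_P - Q_1}{Q_1} + 1 = \frac{D_P}{Q_1}.
\end{gather*}
We conclude that $\deg E \le \deg D / Q_1 \le p^m$.
\end{proof}

The zeros of $f_\lambda$ along~$S$ matter in the last step. Without them, rounding could leave a simple pole at each place in the support of~$D$.

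\subsection{Local expansions}

Let $P \in \cP_i$ and $\omega \in \cU_i$. Since $Q$ is a power of~$q$ and $P$ is rational, \eqref{eq:cartier-local} gives
\begin{gather}\label{eq:extract}
  \frac{\omega}{dt} = \sum_{\nu \ge 0} b_\nu t^\nu
  \quad\Longrightarrow\quad
  \frac{\cC_Q(\omega)}{dt} = \sum_{\nu \ge 0} b_{Q\nu + Q - 1}\, t^\nu
\end{gather}
for the expansions at~$P$. We call the constant term of $\eta/dt$ at~$P$ the value of the differential~$\eta$ at~$P$. The value of $\cC_Q(\omega)$ is thus $b_{Q-1}$.

Let $\eta \in \cC_Q(\cU_m)$ be nonzero. The divisor $(\eta) + \pi^* G + E$ is effective and agrees with $(\eta)$ on~$\cP_m$. Inserting $\deg G = \kappa - (g_0 - 1)$, we find
\begin{gather}\label{eq:zeros}
  \sum_{P \in \cP_m} v_P(\eta)
  \;\le\;
  \kappa p^m + 2(g_m - 1) - (g_0 - 1) p^m + p^m .
\end{gather}

\subsection{Choice of the bottom field}\label{ssec:bottom}

Assume that the tower has genus ratio at most~$\gamma$. By the Riemann--Hurwitz formula, the sequence $(g_i - 1)/n_i$ is nondecreasing, so it converges to some $\gamma_\infty \in [0, \gamma]$. Given $\epsilon > 0$, we discard fields at the bottom until $(g_0 - 1)/n_0 \ge \gamma_\infty - \epsilon/2$. Then~\eqref{eq:zeros} implies
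\begin{gather}\label{eq:zeros2}
  \sum_{P \in \cP_m} v_P(\eta)
  \;\le\;
  \big( \kappa + (\gamma + \epsilon/2)\, n_0 + 1 \big)\, p^m .
\end{gather}
Discarding further fields, we can make $n_0$ as large as we wish, and by the Hasse--Weil bound also~$g_0$. The divisor~$G$ and the data in~\eqref{eq:f} are chosen after this step.

\subsection{Statement of the algorithm}

\begin{theorem}\label{thm:entry}
Fix an admissible tower of genus ratio at most~$\gamma$, a rate $R$ with $(1 + 2/p)\gamma < R < 1 - \gamma$, and $\epsilon > 0$. For a suitable choice of the bottom field and of~$G$, the following holds for all $m \ge 1$. The matrix with rows indexed by $(\lambda, \be)$ and columns indexed by~$\cP_m$, whose entries are computed by Algorithm~\ref{alg:entry}, has linearly independent rows. They span a code of length $n = n_0 p^m$, rate at least~$R$, and relative distance at least $1 - R - \gamma - \epsilon$. The algorithm uses $\rmO(m^3)$ operations in~$\FF_q$.
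\end{theorem}

\begin{algorithm}[H]
\caption{Computing one entry of the generator matrix}\label{alg:entry}
\KwIn{a level $m$, a row index $(\lambda, \be)$, and the label of a place $P \in \cP_m$}
let $Q_1$ be the least power of $q$ with $Q_1 \ge (p-1)Hm$, and let $Q = Q_0 Q_1$\;
let $\phi(t)$ be the stored expansion modulo $t^{Q_0}$ of $f_\lambda$ at the place of $F_0$ below $P$\;
compute the expansions $y_1(t), \ldots, y_m(t)$ at $P$ modulo $t^Q$\;
\Return the coefficient of $t^{Q-1}$ in $\phi(t^{Q_1})\, y_1(t)^{e_1} \cdots y_m(t)^{e_m} / (t-1)$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
We may assume that $\epsilon < 1 - R - \gamma$. We choose the bottom field as in Section~\ref{ssec:bottom} with $n_0 \ge 4/\epsilon$, set $\kappa = \lceil R n_0 \rceil$, and let $G$ be a divisor of degree $\kappa - (g_0 - 1)$ whose support avoids~$\cP$. Then
\begin{gather*}
  p \deg G \ge p (R - \gamma)\, n_0 > 2 \gamma n_0 \ge \max\{ 0,\, 2g_0 - 2 \},
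\end{gather*}
which verifies~\eqref{eq:G}.

As $Q_1$ is a power of~$q$, the expansion of $f_\lambda^{Q_1}$ at~$P$ is congruent to $\phi(t^{Q_1})$ modulo~$t^Q$. By~\eqref{eq:omega} and~\eqref{eq:extract}, the algorithm returns the value of $\cC_Q(\omega_{\lambda,\be})$ at~$P$. Theorem~\ref{thm:basis} shows that a nontrivial combination of rows is the vector of values of a nonzero $\eta \in \cC_Q(\cU_m)$. By~\eqref{eq:zeros2}, the number of its vanishing coordinates is at most
\begin{gather*}
  \big( R n_0 + (\gamma + \epsilon/2)\, n_0 + 2 \big) p^m \le (R + \gamma + \epsilon)\, n < n .
\end{gather*}
This gives both the independence of the rows and the distance. The rate is $\kappa / n_0 \ge R$.

Line~3 costs $\rmO(m Q^2)$ operations by Definition~\ref{def:tower}. Line~4 consists of $\rmO(m)$ multiplications modulo~$t^Q$. Since $Q = \rmO(m)$, the total is $\rmO(m^3)$.
\end{proof}

\section{Decomposition into Artin--Schreier steps}\label{sec:decomposition}

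In this section we produce the towers to which Theorem~\ref{thm:entry} is applied. Let $r$ be a power of~$p$, let $j$ and~$k$ be coprime positive integers, and set $d = j + k$ and $q = r^d$.

\begin{theorem}\label{thm:tower}
There is an admissible tower over~$\FF_q$ of genus ratio at most
\begin{gather*}
  \gamma = \frac12 \Big( \frac{1}{r^j - 1} + \frac{1}{r^k - 1} \Big).
\end{gather*}
\end{theorem}

Section~\ref{ssec:recursion} recalls the construction from~\cite{BBGS1,BBGS2}. In order to label places, we must know which solutions of the recursion belong to one and the same curve. This is settled in Section~\ref{ssec:degrees}. The generators~$y_i$ are defined in Section~\ref{ssec:generators}.

\subsection{The recursion}\label{ssec:recursion}

We write $\Tr_i(T) = T + T^r + \cdots + T^{r^{i-1}}$. These polynomials are separable and $\FF_r$-linear, and they commute under composition. We have $\Tr_{i+i'} = \Tr_i + \Tr_{i'}^{r^i}$, so the Euclidean algorithm shows that $0$ is the only common root of $\Tr_j$ and~$\Tr_k$. Choose nonnegative integers $a$, $b$ with $ak - bj = 1$, and set
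\begin{gather*}
  U(T) = \Tr_j(T) - a, \qquad W(T) = \Tr_k(T) - b .
\end{gather*}
Then
\begin{gather}\label{eq:UW}
  \Tr_j(W) - \Tr_k(U) = 1
  \quad\text{and}\quad
  U + W^{r^j} = W + U^{r^k} = \Tr_d(T) - (a+b).
\end{gather}
In particular, $U$ and~$W$ are coprime.

We take from Section~2 of~\cite{BBGS2} the sequences $z_1, z_2, \ldots$ and $u_1, u_2, \ldots$, where $z_1$ is transcendental over~$\FF_q$ and
\begin{gather}\label{eq:recursion}
  z_i = \frac{U(u_i)}{W(u_i)^{r^j}}, \qquad
  z_{i+1} = \frac{U(u_i)^{r^k}}{W(u_i)} .
\end{gather}
Both rational functions have degree~$r^{d-1}$. The following genus bound is the one result on this tower that we use without proof.

\begin{theorem}[{Proposition~17 of~\cite{BBGS2}}]\label{thm:genus}
The Galois closure~$N_i$ of\/ $\FF_q(z_1, u_1, \ldots, u_{i-1})$ over~$\FF_q(z_1)$ has full constant field~$\FF_q$, and its genus satisfies $g(N_i) - 1 \le \gamma\, [N_i : \FF_q(z_1)]$.
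\end{theorem}

Let $V_i$ be the set of roots of
\begin{gather*}
  L_i(T) = \Tr_j(T) - z_i\, \Tr_k(T)^{r^j}.
\end{gather*}
It is an $\FF_r$-vector space with $r^{d-1}$ elements, and the roots of $U(T) - z_i W(T)^{r^j}$ form the coset $u_i + V_i$. The next statement is the shifting lemma of Bassa--Beelen--Garcia--Stichtenoth. We include its proof, because we need the identity~\eqref{eq:xi} later.

\begin{lemma}[{Lemmas~21 and~22 of~\cite{BBGS2}}]\label{la:shift}
For $s \in V_i$ set $\xi = \Tr_k(s)/W(u_i)$ and $\varphi_i(s) = \xi^r - \xi$. Then $\varphi_i$ is an $\FF_r$-linear bijection from $V_i$ to~$V_{i+1}$.
\end{lemma}
\begin{proof}
We abbreviate $U = U(u_i)$ and $W = W(u_i)$. The equation $L_i(s) = 0$ says that
\begin{gather}\label{eq:xi}
  \xi^{r^j} = \Tr_j(s) / U .
\end{gather}
Together with~\eqref{eq:UW}, it yields
\begin{gather*}
  \big( W + U^{r^k} \big) \xi^{r^j}
  = \big( U + W^{r^j} \big) \xi^{r^j}
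  = \Tr_d(s)
  = W \xi + U^{r^k} \xi^{r^d}.
\end{gather*}
Thus $\xi^{r^j} - \xi = z_{i+1} ( \xi^{r^d} - \xi^{r^j} )$, which is the equation $L_{i+1}(\xi^r - \xi) = 0$. If $\varphi_i(s) = 0$, then $\xi \in \FF_r$, and we have $\Tr_k(s) = \xi W$ and $\Tr_j(s) = \xi U$. The first identity in~\eqref{eq:UW} then shows that $\xi = \Tr_j \Tr_k(s) - \Tr_k \Tr_j(s) = 0$. Hence $s$ is a common root of $\Tr_j$ and $\Tr_k$, and $s = 0$.
\end{proof}

We define
\begin{gather*}
  K_1 = \FF_q(z_1, V_1) \quad\text{and}\quad K_{i+1} = K_i(u_i).
\end{gather*}
By Lemma~\ref{la:shift}, the field $K_i$ contains $z_i$ and~$V_i$. Therefore $K_{i+1}/K_i$ is Galois, and $\sigma \mapsto \sigma(u_i) - u_i$ identifies its Galois group with a subgroup $\Gamma_i \subseteq V_i$. The polynomial $U(T) - z_1 W(T)^{r^j}$ is irreducible over~$\FF_q(z_1)$, so that $V_1 \subset N_2$, and $K_i \subseteq N_i$ for $i \ge 2$.

\begin{lemma}\label{la:good}
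At any place of $\bigcup_i K_i$ at which $z_1$ is a unit, all $u_i$ are regular, and all $z_i$, all $W(u_i)$, and all nonzero elements of the~$V_i$ are units. The place $z_1 = -1$ of\/ $\FF_q(z_1)$ splits completely in every~$K_i$.
\end{lemma}
\begin{proof}
Suppose that $z_i$ is a unit. Then $U(T) - z_i W(T)^{r^j}$ has unit leading coefficient, and $u_i$ is regular. By~\eqref{eq:recursion}, either both of $U(u_i)$ and $W(u_i)$ vanish or neither does. Since $U$ and~$W$ are coprime, both are units, and so is~$z_{i+1}$. The leading and the linear coefficient of~$L_i$ are units, and hence so are its nonzero roots.

Set $t = z_1 + 1$, and consider any embedding of $\bigcup_i K_i$ over $\FF_q(z_1)$ into an algebraic closure of $\FF_q((t))$. Suppose that $z_i \in -1 + t\FF_q[[t]]$. By~\eqref{eq:UW}, the polynomials $L_i$ and $U - z_i W^{r^j}$ reduce to $\Tr_d(T)$ and $\Tr_d(T) - (a+b)$. Each of these has $r^{d-1}$ distinct roots in~$\FF_q$. Hensel's lemma shows that $V_i$ and~$u_i$ lie in $\FF_q[[t]]$, and~\eqref{eq:UW} shows that $z_{i+1} \in -1 + t\FF_q[[t]]$. By induction, the embedding takes values in $\FF_q((t))$.
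\end{proof}

\subsection{The degrees of the steps}\label{ssec:degrees}

\begin{proposition}\label{prop:degree}
There is an index $i_0$ such that $\Gamma_i = V_i$ for all $i \ge i_0$.
\end{proposition}
\begin{proof}
We exhibit enough inertia groups. Consider a pole of~$z_1$ in~$K_1$, and extend it to a valuation~$v$ of $\bigcup_i K_i$.

Suppose that $v(z_i) < 0$. Since $\deg U < \deg W^{r^j}$, the first equation in~\eqref{eq:recursion} excludes $v(u_i) < 0$. It then forces $v(W(u_i)) > 0$, and therefore $v(U(u_i)) = 0$. We obtain
\begin{gather*}
  v(z_{i+1}) = -v(W(u_i)) = v(z_i) / r^j .
\end{gather*}
By induction, all of this holds for every~$i$. In particular, the ramification index of~$v$ in $K_i/\FF_q(z_1)$ is at least $r^{j(i-1)}$.

The polynomial $-L_i/z_i$ is monic, is integral at~$v$, and reduces to $\Tr_k(T)^{r^j}$. Hence
\begin{gather*}
  V_i^v = \{ s \in V_i \,:\, v(s) > 0 \}
\end{gather*}
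has exactly $r^j$ elements. Since $U(u_i)$ is a unit, \eqref{eq:xi} shows that $\varphi_i$ maps $V_i^v$ into $V_{i+1}^v$, and thus onto it.

The inertia group of~$v$ in $K_{i+1}/K_i$ fixes the residue of~$u_i$, so it is a subgroup of~$V_i^v$. Its order is the ramification index of that step. Each time it is a proper subgroup, the ramification index falls short of $r^j$ by a factor of at least~$p$. In view of the lower bound $r^{j(i-1)}$, this happens only finitely often. For all large~$i$ we thus have
\begin{gather}\label{eq:inertia}
  \Gamma_i \supseteq V_i^v = \varphi_{i-1} \cdots \varphi_1 \big( V_1^v \big).
\end{gather}

The polynomial $L_1(T)/T$ is linear in~$z_1$ with coprime coefficients $\Tr_j(T)/T$ and $-\Tr_k(T)^{r^j}/T$. It is therefore irreducible over~$\FF_q(z_1)$, and the Galois group of $K_1/\FF_q(z_1)$ is transitive on $V_1 \setminus \{0\}$. This group permutes the nonzero subspaces~$V_1^v$ attached to the finitely many poles of~$z_1$ in~$K_1$. Their union is consequently all of~$V_1$. We apply~\eqref{eq:inertia} to one extension of each pole, and conclude with Lemma~\ref{la:shift}.
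\end{proof}

\subsection{Generators of bounded height}\label{ssec:generators}

Write $r^{d-1} = p^\rho$. We fix an $\FF_p$-basis $s_{1,1}, \ldots, s_{1,\rho}$ of~$V_1$, and obtain bases of all~$V_i$ by setting $s_{i+1,\nu} = \varphi_i(s_{i,\nu})$. Let $V_{i,\nu}$ be the $\FF_p$-span of the $s_{i,\mu}$ with $\mu \ne \nu$. We define
\begin{gather}\label{eq:y}
  y_{i,\nu} = \prod_{w \in V_{i,\nu}} \frac{u_i - w}{s_{i,\nu} - w}.
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $F_0 = K_{i_0}$ with $i_0$ as in Proposition~\ref{prop:degree}. We adjoin the elements $y_{i,\nu}$ for $i \ge i_0$ one at a time, in lexicographic order of $(i,\nu)$. We set $t = z_1 + 1$, let $\cP$ be the set of zeros of~$t$ in~$F_0$, and let $S$ be the sum of the distinct zeros and poles of~$z_1$ in~$F_0$. We go through the conditions in Definition~\ref{def:tower}.

The right hand side of~\eqref{eq:y} is an additive polynomial in~$u_i$ with coefficients in~$K_i$, which vanishes on $V_{i,\nu}$ and takes the value~$1$ at~$s_{i,\nu}$. The element $\sum_\mu c_\mu s_{i,\mu}$ of $\Gamma_i = V_i$ therefore maps $y_{i,\nu}$ to $y_{i,\nu} + c_\nu$. It follows that $y_{i,\nu}^p - y_{i,\nu} \in K_i$, that $K_{i+1} = K_i(y_{i,1}, \ldots, y_{i,\rho})$, and that each adjunction has degree~$p$. This proves~(1), and Lemma~\ref{la:good} proves~(2).

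The denominators in~\eqref{eq:y} are nonzero elements of~$V_i$. By Lemma~\ref{la:good}, all poles of $y_{i,\nu}$ lie above~$S$. To bound their number, let $\hgt(x)$ be the degree of the pole divisor of~$x$ in any finite extension $K$ of $\FF_q(z_1)$ within our tower that contains~$x$, divided by $[K : \FF_q(z_1)]$. This height is subadditive on sums, products, and quotients. Applying a rational function with coefficients in~$\FF_q$ multiplies it by the degree of that function. From~\eqref{eq:recursion} we get
\begin{gather*}
  \hgt(z_{i+1}) = r^{d-1}\, \hgt(u_i) = \hgt(z_i) = \cdots = \hgt(z_1) = 1.
\end{gather*}
For nonzero $s \in V_i$, the element $z_i = \Tr_j(s)/\Tr_k(s)^{r^j}$ is a nonconstant rational function of~$s$, so that $\hgt(s) \le 1$. Hence $\hgt(y_{i,\nu}) \le 4 p^{\rho - 1}$, and~(3) holds with $H = 4 p^{\rho-1} [F_0 : \FF_q(z_1)]$.

For~(4), we follow the recursion in $\FF_q[[t]]/(t^Q)$, starting from $z_1 = t - 1$. The expansions of the $s_{1,\nu}$ and of the $u_i$ with $i < i_0$ are obtained by Newton iteration from their residues, which we store for each place in~$\cP$. Suppose that $i \ge i_0$ and that the expansions of $z_i$ and the~$s_{i,\nu}$ are known. We compute all $p^\rho$ roots of $U(T) - z_i W(T)^{r^j}$ by Newton iteration. By Proposition~\ref{prop:degree}, they correspond bijectively to the places of $K_{i+1}$ above the current place of~$K_i$. We evaluate~\eqref{eq:y} on each of them and retain a root that matches the given label. Then we compute $z_{i+1}$ and the $s_{i+1,\nu}$. All divisions are by units, by Lemma~\ref{la:good}. Each value of~$i$ costs $\rmO(Q^2)$ operations, as required.

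Finally, every field~$F$ of the tower lies in some~$N_i$ and has exactly $[F : \FF_q(z_1)]$ places above~$\cP$. Theorem~\ref{thm:genus} and the Riemann--Hurwitz formula for $N_i/F$ give $g(F) - 1 \le \gamma\, [F : \FF_q(z_1)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:entry} to the tower of Theorem~\ref{thm:tower} with $r = p$ and $k = j+1$.
\end{proof}

\begin{remark}\label{rm:gv}
At $\delta = (q-1)/(2q-1)$, the Gilbert--Varshamov bound guarantees the rate $1 - \delta - \log_q(2 - 1/q)$. For all $q = p^{2j+1} \ge 128$ with $j \ge 1$ we have $\gamma_q < \log_q(2 - 1/q)$, which is the improvement found in~\cite{BBGS1}. In particular $\gamma_q < 1/7$, and hence
\begin{gather*}
  1 - \delta - \gamma_q > \tfrac12 - \gamma_q > 2\gamma_q \ge (1 + 2/p)\,\gamma_q .
\end{gather*}
Theorem~\ref{thm:A} thus applies to rates slightly below $1 - \delta - \gamma_q$, and it gives strongly explicit codes beyond the Gilbert--Varshamov bound over each of these fields.
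\end{remark}

\section{Encoding}\label{sec:encoding}

We return to the notation of Section~\ref{sec:main}. The product structure of~\eqref{eq:omega} gives a fast evaluation algorithm, and Lemma~\ref{la:triangular} turns it into a fast interpolation algorithm. Throughout, elements of~$\cU_i$ are represented by their coordinates with respect to the $\omega_{\lambda,\be}$.

We fix a positive integer~$M$ that does not depend on~$m$. At the outset, we compute the expansions modulo $t^{MQ}$ of $y_i$ at all places in~$\cP_i$, for all $i \le m$. By Definition~\ref{def:tower}, this takes $\rmO(p^m m^3)$ operations.

\subsection{Evaluation}

\begin{lemma}\label{la:evaluate}
Given $\omega \in \cU_i$, the expansions modulo~$t^M$ of $\cC_Q(\omega)/dt$ at all places in~$\cP_i$ can be computed with $\rmO(p^i m^3)$ operations in~$\FF_q$.
\end{lemma}
\begin{proof}
By~\eqref{eq:extract}, it suffices to expand $\omega/dt$ in the ring $\Lambda = \FF_q[[t]]/(t^{MQ})$. Fix a place in~$\cP$. After expanding the $f_\lambda^{Q_1}/(t-1)$ there, $\omega/dt$ becomes a polynomial over~$\Lambda$ in $y_1, \ldots, y_i$, of degree less than~$p$ in each variable. We substitute for~$y_1$ its expansions at the $p$ places of~$F_1$ above the given one, then do the same for~$y_2$, and so on. After $l$ rounds there are $p^l$ polynomials with $p^{i-l}$ coefficients each. Every round takes $\rmO(p^i)$ operations in~$\Lambda$, each of which costs $\rmO(m^2)$, and there are $i \le m$ rounds.
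\end{proof}

\subsection{Interpolation}

Let $I = \sum_{P \in \cP} I_P P$ be an effective divisor of degree~$\kappa$ with $I_P \le M$ for all~$P$, and assume that $\Omega(G - I) = 0$. By the jet of a differential~$\eta$ of~$F_i$ we mean the family of its expansions $\eta/dt$ modulo~$t^{I_P}$, taken at all places of~$F_i$ above all $P$ in the support of~$I$.

\begin{proposition}\label{prop:interpolate}
The linear map that sends $\omega \in \cU_m$ to the jet of $\cC_Q(\omega)$ is a bijection onto the space of all such families. Its inverse can be evaluated with $\rmO(p^m m^4)$ operations in~$\FF_q$.
\end{proposition}
\begin{proof}
Both spaces have dimension $\kappa p^m$, so it is enough to construct preimages. We do so for~$\cU_i$ by recursion on~$i$. For $i = 0$, the map $\cC_Q$ identifies $\cU_0$ with $\Omega(G)$ by~\eqref{eq:base}. Taking jets is injective on $\Omega(G)$, since $\Omega(G - I) = 0$. We merely have to apply the inverse of a fixed $\kappa \times \kappa$ matrix.

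Let $i > 0$, and consider a place $P'$ of $F_{i-1}$ above~$P$. The expansions of~$y_i$ at the $p$ places above~$P'$ have pairwise differences in~$\FF_p^\times$. The prescribed expansions at these places are therefore the values at~$y_i$ of a unique polynomial $\Psi_{P'}$ of degree less than~$p$ over $\FF_q[[t]]/(t^{I_P})$.

Suppose that all $\Psi_{P'}$ have degree at most~$c$. By recursion, we find $\omega_c \in \cU_{i-1}$ such that the jet of $\cC_Q(\omega_c)$ is the family of their $c$-th coefficients. We compute the jet of $\cC_Q(y_i^c \omega_c)$ by Lemma~\ref{la:evaluate} and subtract it from the prescribed family. By Lemma~\ref{la:triangular}, the polynomials attached to the difference have degree less than~$c$. After running through $c = p-1, \ldots, 0$ nothing is left, and $\sum_c y_i^c \omega_c$ is the desired preimage.

The cost $T(i)$ satisfies $T(i) \le p\, T(i-1) + \rmO(p^i m^3)$, whence $T(m) = \rmO(p^m m^4)$.
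\end{proof}

\subsection{Systematic encoders at all rates}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use the tower of Theorem~\ref{thm:tower} with $r = p$ and $k = j+1$, so that $\gamma = \gamma_q$. We choose the bottom field as in Section~\ref{ssec:bottom}, with $g_0 \ge 2$ and with $n_0$ so large that $\kappa' = \lceil R n_0 \rceil$ is less than~$n_0$ and
\begin{gather}\label{eq:n0}
  \kappa' + (\gamma + \epsilon/2)\, n_0 + 1 \le (R + \gamma + \epsilon)(n_0 - 1).
\end{gather}
By Theorem~11 of~\cite{BL}, a function field of genus $g \ge 2$ over a finite field with at least four elements has a non-special divisor of degree $g - 1$. Let $N$ be such a divisor of~$F_0$, so that $\Omega(-N) = 0$. We pick distinct places $P_0, \ldots, P_{\kappa'} \in \cP$, set
\begin{gather*}
  I = J P_0 + P_1 + \cdots + P_{\kappa'} \quad\text{with } J = 3 g_0,
\end{gather*}
and let $G$ be linearly equivalent to $I - N$ with support outside of~$\cP$. Then $\deg G > 2g_0$, which implies~\eqref{eq:G}. Further, $\kappa = J + \kappa' = \deg I$ and $\Omega(G - I) = 0$. Proposition~\ref{prop:interpolate} applies with $M = J$.

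A message is a family of $\kappa' p^m$ elements of~$\FF_q$, indexed by the places of~$F_m$ above $P_1, \ldots, P_{\kappa'}$. The encoder computes the unique $\omega \in \cU_m$ for which $\eta = \cC_Q(\omega)$ takes these values and vanishes to order at least~$J$ at all places above~$P_0$. It then outputs the values of~$\eta$ at the $n = (n_0 - 1) p^m$ places above $\cP \setminus \{P_0\}$. This map is linear and systematic, and its rate is at least~$R$. By Lemma~\ref{la:evaluate} and Proposition~\ref{prop:interpolate}, it takes $\rmO(n (\log n)^4)$ operations, including the expansions computed at the outset.

If the message is nonzero, then so is~$\eta$. The places above~$P_0$ contribute at least $J p^m$ to the left hand side of~\eqref{eq:zeros2}. Since $\kappa - J = \kappa'$, we infer from~\eqref{eq:n0} that the codeword has at most $(R + \gamma + \epsilon)\, n$ vanishing coordinates.
\end{proof}

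\section{Comparisons with alternative algorithms}\label{sec:comparison}

General algorithms for Riemann--Roch spaces, such as the one of Hess~\cite{Hess}, apply to every curve and every divisor, and they return a complete basis. Theorem~\ref{thm:basis} gives less. The space $\cC_Q(\cU_m)$ has codimension
\begin{gather*}
  (g_m - 1) - (g_0 - 1) p^m + \deg E \le \epsilon n / 2 + p^m
\end{gather*}
in $\Omega(\pi^* G + E)$. Giving up this small fraction spares us any analysis of the integral closure at the wildly ramified places. For the Garcia--Stichtenoth tower, such an analysis is the heart of the algorithm in~\cite{Shum}.

\subsection{Products of functions from lower levels}

The closest predecessor of~\eqref{eq:omega} is the construction of Narayanan and Weidner~\cite{NW}, for $q$ a square. They multiply $h$ functions from a tower of one $h$-th of the height, and obtain
\begin{gather*}
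  R + \delta \ge 1 - \frac{h \sqrt{q} + h - 1}{q - \sqrt{q}} .
\end{gather*}
Increasing~$h$ speeds up their algorithms, but the poles of the factors add up, so that $h$ must stay bounded. Our monomials correspond to the extreme case $h \approx \log n$. The Cartier operator removes the loss, at the cost of carrying along $\rmO(\log n)$ terms of each local expansion.

\subsection{Galois module structure}

Couveignes and Gasnier~\cite{CG} exploit that Riemann--Roch spaces in unramified abelian covers are free over the group algebra. For $p$-groups in characteristic~$p$, the link between such freeness and the Cartier operator goes back to Nakajima's form of the Deuring--Shafarevich formula~\cite{Nak}. Lemma~\ref{la:triangular} reflects the same unipotent structure, but it does not require $F_m/F_0$ to be Galois. The Cartier operator was brought into coding theory by Couvreur~\cite{Cou}, who used its fixed points to define codes over subfields. Its role here, the reduction of pole orders, is a different one.

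\subsection{Limits of the method}\label{ssec:limits}

Iterating the Cartier operator drives the degree of a line bundle towards $2g - 2$, the degree of the canonical one. Starting from many poles, we thus cannot reach degrees substantially below $2g - 2$, which correspond to rates below the genus ratio. This accounts for the summand $\gamma_q$ in the threshold $(1 + 2/p)\gamma_q$ of Theorem~\ref{thm:A}, and the summand $2\gamma_q/p$ comes from Lemma~\ref{la:tango}. The proof of Theorem~\ref{thm:B} reaches lower rates by imposing zeros, but the triangular system that it solves gives no fast access to single entries. Strongly explicit codes on the remaining segment of~\eqref{eq:line} are left open.

\end{document}
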